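\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb P}\newcommand{\cL}{\mathcal L}\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Expanding potentials for random local diffeomorphisms]{Equilibrium states and spectral gap for expanding potentials of random local diffeomorphisms}
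\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study H\"older potentials for random $C^1$ local diffeomorphisms of a closed connected manifold, assuming only that the degree and the norm of the inverse derivative are log-integrable. If the non-expanding measures do not reach the pressure, there are finitely many ergodic equilibrium states, and each is exponentially mixing up to a random period. This needs neither smallness of the potential nor transitivity. We characterize the potentials whose equilibrium state is unique and comes from a spectral gap. All H\"older potentials have this property at high temperature if and only if the entropies of the non-expanding measures are bounded away from the topological entropy. We also show that the combinatorial expansion condition of Stadlbauer, Suzuki and Varandas does not by itself give uniqueness in dimension three or more, and we find the optimal exponent in a corrected condition.
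\end{abstract}

\maketitle

\section{Introduction}

A H\"older potential for a mixing expanding map has a single equilibrium state, which is read off from the spectral gap of its transfer operator. Kifer \cite{Ki92} carried this theory over to random expanding maps. It was later extended to maps that expand on average \cite{KK,MSU}. In these settings every invariant measure has positive Lyapunov exponents.

Less is known when expanding and non-expanding measures coexist. Arbieto, Matheus and Oliveira \cite{AMO} proved existence of equilibrium states for certain random perturbations of a non-uniformly expanding map. Stadlbauer, Suzuki and Varandas \cite{SSV} proved uniqueness, a weak Gibbs property and exponential decay of correlations for a much larger class. They assume that contracting inverse branches prevail on average, together with an equicontinuity condition and either uniform exactness or a uniform derivative bound. Their potentials are $C^1$, hyperbolic, and small in both oscillation and derivative. Bilbao and Ramos \cite{BR} treated H\"older potentials of small variation for exact systems of bounded degree, and Hafouta \cite{Ha} obtained effective rates for potentials of small oscillation. Existence for random hyperbolic potentials is studied in \cite{BOS}, and random interval maps in \cite{AFGV}.

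For a single map, finiteness or uniqueness of equilibrium states was obtained in \cite{OV,VV,RV}. Pinheiro and Varandas \cite{PV} proved uniqueness for all expanding H\"older potentials of strongly transitive maps, and at high temperature when such a map has an entropy gap. Spectral gaps are known for hyperbolic potentials under a further restriction on the potential \cite{ASR}, on the circle \cite{BF}, and for expanding potentials of positively expansive maps \cite{BC}. For diffeomorphisms, finiteness and exponential mixing up to a period follow from strong positive recurrence \cite{BCS}.

Here we remove the smallness, combinatorial and uniformity assumptions from the main theorem of \cite{SSV}, and we determine when its conclusion holds. We prove:
\begin{itemize}
\item[$\circ$] finiteness and exponential mixing up to a period for every expanding H\"older potential, without transitivity;
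\item[$\circ$] a necessary and sufficient condition for uniqueness with a spectral gap;
\item[$\circ$] a necessary and sufficient condition for this to hold for all potentials at high temperature, again without transitivity;
\item[$\circ$] a combinatorial criterion whose exponent is optimal.
\end{itemize}
To our knowledge the last two results are new even for a single map.

Section~\ref{s:main} contains the statements and Section~\ref{s:ex} the examples that show their sharpness. Section~\ref{s:pre} relates pressure to the growth of transfer operators, and Section~\ref{s:LY} constructs eigenfunctions. The theorems are proved in Sections~\ref{s:fin}--\ref{s:temp}.

\section{Setting and statement of the main results}\label{s:main}

\subsection*{Random dynamical systems}
Let $M$ be a closed connected Riemannian manifold of dimension $m$. Let $\te$ be an invertible ergodic transformation of a Lebesgue space $(\Om,\cF,\PP)$, and let $(f_\om)$ be a measurable family of $C^1$ local diffeomorphisms of $M$. We write $X=\Om\times M$, $F(\om,x)=(\te\om,f_\om x)$ and $f^n_\om=f_{\te^{n-1}\om}\circ\dots\circ f_\om$. Birkhoff sums for $F$ are denoted by $S_n$, and $c^{(n)}_\om=\prod_{j<n}c_{\te^j\om}$ for a random variable $c$. Let $\deg f_\om$ be the number of preimages of a point, and put $\ell_\om=\max\{1,\|Df_\om^{-1}\|_\infty\}$. Our only standing assumption is
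\[
\log\deg f_\om\in L^1(\PP)\qquad\text{and}\qquad\log\ell_\om\in L^1(\PP).
\]

Let $[g]_s$ be the $s$-H\"older seminorm, $\|g\|_s=\|g\|_\infty+[g]_s$ and $\osc g=\sup g-\inf g$. A \emph{H\"older potential} is a function $\phi\in L^1(\Om,C(M))$ with $\log^+[\phi_\om]_\beta\in L^1(\PP)$ for some $\beta\in(0,1]$. Let $\cM$ be the set of $F$-invariant probabilities with marginal $\PP$, and let $h_\mu(f)$ be the fibre entropy. The pressure is
\[
\pi_\phi=\sup_{\mu\in\cM}\Big(h_\mu(f)+\int\phi\,d\mu\Big),
\]
and the measures that attain it are the equilibrium states. Set
\[
a_n(\om,x)=\log\|Df^n_\om(x)^{-1}\|,\qquad \chi(\mu)=-\inf_n\frac1n\int a_n\,d\mu .
\]
For ergodic $\mu$, $\chi(\mu)$ is the smallest Lyapunov exponent, and $\mu$ is \emph{expanding} if $\chi(\mu)>0$. Let $\pi^+_\phi$ and $\pi^-_\phi$ be the suprema of $h_\mu(f)+\int\phi\,d\mu$ over the expanding and the non-expanding ergodic measures. Following \cite{PV}, we call $\phi$ \emph{expanding} if
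\[
h_\mu(f)+\int\phi\,d\mu<\pi_\phi^+\quad\text{for every non-expanding ergodic }\mu\in\cM .
\]
This holds if $\pi^-_\phi<\pi_\phi$. In particular it holds for the hyperbolic potentials of \cite{SSV}. Indeed, non-expanding measures are carried by the points with finitely many hyperbolic times, so the relative pressure of that set is at least $\pi_\phi^-$ by \cite[Appendix A]{SSV}.

The transfer operators and their growth rate are
\[
\cL_\om g(x)=\sum_{f_\om y=x}e^{\phi_\om(y)}g(y),\qquad
\La=\La(\phi)=\lim_n\frac1n\log\|\cL^n_\om1\|_\infty ,
\]
where $\cL^n_\om=\cL_{\te^{n-1}\om}\cdots\cL_\om$. We call $\phi$ \emph{regular} if the following holds for some $s\in(0,\beta]$ and $\tau<1$. There are measurable families of numbers $\la_\om>0$, positive functions $h_\om\in C^s(M)$ and probabilities $\nu_\om$, and a finite random variable $C$, such that almost surely
\begin{gather}
\cL_\om h_\om=\la_\om h_{\te\om},\qquad \cL_\om^*\nu_{\te\om}=\la_\om\nu_\om,\qquad\nu_\om(h_\om)=1,\nonumber\\
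\big\|\cL^n_\om g/\la^{(n)}_\om-\nu_\om(g)h_{\te^n\om}\big\|_s\le C(\om)\tau^n\|g\|_s\qquad(g\in C^s(M),\ n\ge0),\label{e:rpf}
\end{gather}
and $\mu_\om=h_\om\nu_\om$ defines the only equilibrium state.

\subsection*{Statement of the main results}

\begin{maintheorem}\label{t:A}
Let $\phi$ be an expanding H\"older potential. Then $\pi_\phi=\La(\phi)$, and the set of ergodic equilibrium states is non-empty and finite. For each such state $\mu$ there is $k\ge1$ such that almost surely $\mu_\om=\frac1k\sum_{i=1}^k\mu_{\om,i}$, where $f_\om$ pushes the probabilities $\mu_{\om,i}$ bijectively onto the $\mu_{\te\om,i}$. For every small $s>0$ there are $\tau<1$ and $C(\om)<\infty$ such that
\begin{equation}\label{e:decay}
\big|\mu_{\om,i}\big((\varphi\circ f^n_\om)\psi\big)-\mu_{\om,i}(\varphi\circ f^n_\om)\,\mu_{\om,i}(\psi)\big|\le C(\om)\tau^n\|\varphi\|_\infty\|\psi\|_s
\end{equation}
for all bounded measurable $\varphi$, all $\psi\in C^s(M)$ and all $n\ge0$.
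\end{maintheorem}

To discuss uniqueness we need some terminology. An \emph{extension} is an invertible ergodic system on a Lebesgue space that has $(\Om,\te)$ as a factor. We pull $f$ and $\phi$ back to it without changing notation. A random compact set $K$ is \emph{backward invariant} if $f_\om^{-1}K_{\te\om}\subset K_\om$, and \emph{totally invariant} if equality holds. Consider the condition
\begin{itemize}
\item[(U)] over every extension, each backward invariant random compact set $Y$ with non-empty fibres satisfies almost surely
\[
\limsup_n\tfrac1n\log\|\cL^n_\om\dist(\cdot,Y_\om)\|_\infty<\La(\phi).
\]
\end{itemize}
By H\"older's inequality, (U) is unchanged if $\dist$ is replaced by any positive power of it. We call $f$ \emph{exact} if, almost surely, every non-empty open set is mapped onto $M$ by some $f^n_\om$. Finally, for $r>0$ consider the condition
\begin{equation}\tag{P$_r$}
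\int\osc\phi_\om\,d\PP<-\int\log\Big(\max_x\frac1{\deg f_\om}\sum_{f_\om y=x}\|Df_\om(y)^{-1}\|^r\Big)d\PP .
\end{equation}

\begin{maintheorem}\label{t:B}
A H\"older potential is regular if and only if it is expanding and satisfies \textup{(U)}. Condition \textup{(U)} holds if $f$ is exact, and also if \textup{(P$_r$)} holds for some $r\ge1$.

The equilibrium state $\mu$ of a regular potential satisfies \eqref{e:decay} with $k=1$. It is also weak Gibbs: for every small $\ep>0$ there is $C>0$ such that for $\mu$-almost every $(\om,x)$ and a set of $n$ of positive lower density,
\[
C^{-1}\le\nu_\om(V_n)\,\la^{(n)}_\om e^{-S_n\phi(\om,x)}\le C ,
\]
where $V_n$ is the component of $(f^n_\om)^{-1}B(f^n_\om x,\ep)$ that contains $x$.
\end{maintheorem}

In \cite{SSV}, condition (H1) asks for a cover by $p_\om+q_\om=\deg f_\om$ domains of injectivity, with $\|Df_\om^{-1}\|\le\sigma_\om^{-1}<1$ on $p_\om$ of them and $\|Df_\om^{-1}\|\le L_\om$ on all of them. The maximum in (P$_r$) is then at most
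\begin{equation}\label{e:comb}
(\sigma_\om^{-r}p_\om+L_\om^rq_\om)/\deg f_\om .
\end{equation}
Their condition (H3) says that the logarithm of \eqref{e:comb} has negative mean for $r=1$. Their condition (P) implies (P$_1$), and also restricts $D\phi$. So Theorem~\ref{t:B} contains their uniqueness theorem for maps of $M$, and shows that their hypotheses (H4), (H5) and (H5$'$) are unnecessary. The sets $V_n$ take the place of their dynamic balls at hyperbolic times. For exact systems, (H1), (H3) and (P) can be dropped as well, and ``expanding'' is the weakest possible hypothesis.

At high temperature, no irreducibility assumption is needed.

\begin{maintheorem}\label{t:C}
The following are equivalent.
\begin{enumerate}
\item $\pi^-_0<\pi_0$, that is, the entropies of the non-expanding ergodic measures are bounded away from the topological entropy.
\item There is $c>0$ such that every H\"older potential with $\int\osc\phi_\om\,d\PP<c$ is regular.
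\item For every H\"older potential $\phi$, the potential $\phi/T$ is regular for all large $T$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{t:D}
\textup{(1)} Every H\"older potential satisfying \textup{(P$_m$)} is regular. If $\log^+\|Df_\om\|_\infty\in L^1(\PP)$, it suffices to assume \textup{(P$_r$)} with $r=\max\{1,m-1\}$.

\textup{(2)} Let $m\ge2$, $0<r<m-1$ and $j\ge1$. There is a $C^\infty$ local diffeomorphism $f$ of $\mathbb T^m$ that satisfies \textup{(H1)} with $\sigma^{-r}p+L^rq<\deg f$, has topological entropy larger than $\log\deg f$, and has at least $j$ ergodic measures of maximal entropy, none of them expanding.
\end{maintheorem}

To obtain hyperbolic potentials, \cite{SSV} adds a hypothesis (H6), which for $L_\om\ge1$ implies (P$_m$) for $\phi=0$. By part (1), neither (H6) nor hyperbolicity has to be assumed on the circle, or on surfaces when the derivative is log-integrable. For $m\ge3$ and $r=1$, the maps in part (2) satisfy (H0)--(H4) and (H5$'$) of \cite{SSV}, and $\phi=0$ satisfies (P). So in these dimensions the hyperbolicity assumption cannot be removed.

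We do not treat critical points or manifolds with boundary, and we claim no integrability for the constants $C(\om)$.

\subsection*{Overview of the arguments}
The rate $\La$ obeys a variational principle for the folding entropy. For an expanding potential this gives $\La=\pi_\phi$, and it shows that weighting preimages by $e^{sa_n}$ strictly lowers the growth rate. A Lasota--Yorke inequality follows. The same weights govern the essential spectral radius in \cite{CL}, which is how they enter \cite{BC}.

Without transitivity there need not be an invariant cone of finite diameter. We instead pass to the tail factor of an equilibrium state, and build an eigenfunction on the smallest totally invariant set that carries the state. This eigenfunction may have zeros, and the main estimate controls the operators near them. Different states give different invariant sets, and a separation estimate bounds their number. At high temperature, connectedness replaces transitivity: if most lifts of a path stayed long, they would carry too much non-expanding entropy.

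\section{Examples}\label{s:ex}

\subsection{Several equilibrium states, and periods}
Let $f(x,y)=(2x,g(y))$ on $\mathbb T^2$, where $g$ is a circle diffeomorphism with a set $E$ consisting of $j$ repelling orbits of period $k$. Take $\phi(x,y)=-\dist(y,E)$. Every invariant measure has entropy at most $\log2$. Hence the ergodic equilibrium states are the products of Lebesgue measure with the orbits in $E$. They are expanding, and so is $\phi$. Thus the number of states and the period in Theorem~\ref{t:A} are arbitrary.

\subsection{A horseshoe inside one branch: proof of Theorem \ref{t:D}(2)}
We first construct H\'enon-like diffeomorphisms $G$ of $\mathbb R^m$, depending on an integer $k$ and supported in a fixed ball, such that
\begin{equation}\label{e:G}
\|DG\|_\infty\le Ck,\qquad h_{\rm top}(G)\ge(m-1)\log k .
\end{equation}
Use coordinates $x=(u_1,\dots,u_{m-1},z)$ and put $T(u)=3\sin(2\pi ku)$. Let $\Psi^t$ be the flow of a compactly supported smooth vector field that is parallel to $\partial_z$ and equals $\partial_z$ on $[-4,4]^m$. Let $R_i$ rotate the $(u_i,z)$-plane by an angle depending on $|x|$, so that $R_i$ has compact support and acts as $(u_i,z)\mapsto(z,-u_i)$ on $[-4,4]^m$. Put
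\[
G_i(x)=R_i(\Psi^{T(u_i)}x),\qquad G=G_{m-1}\circ\dots\circ G_1 .
\]
Each $G_i$ is a diffeomorphism that preserves $u_l$ for $l\ne i$. Hence $G(x)$ is a smooth function, independent of $k$, of $x,T(u_1),\dots,T(u_{m-1})$. This gives the first bound in \eqref{e:G}.

On $[-1,1]^m$ we have
\[
G(x)=\big(T(u_1)+z,\ T(u_2)-u_1,\ \dots,\ T(u_{m-1})-u_{m-2},\ -u_{m-1}\big).
\]
So every $v\in[-1,1]^{\mathbb Z}$ with $v_{l+m-1}=T(v_l)-v_{l-1}$ for all $l$ defines an orbit, with $u_i=v_{(m-1)n+i}$ and $z=-v_{(m-1)n}$ at time $n$. Choose $k$ disjoint compact subintervals of $[-1,1]$ that $T$ maps homeomorphically onto $[-2,2]$. For any sequence $(I_l)$ of these intervals, the map $v\mapsto\big((T|_{I_l})^{-1}(v_{l+m-1}+v_{l-1})\big)_l$ has a fixed point, by the Schauder--Tychonoff theorem. Thus a subsystem of $G$ factors onto the full shift on $k^{m-1}$ symbols, which proves \eqref{e:G}.

Since $r<m-1$, for large $k$ there is an integer $A$ with $A^r\ge2$ and $2(Ck)^r<A^m<k^{m-1}$. Let $\varphi$ be a radial diffeomorphism supported in $B(0,1/(3A))\subset\mathbb T^m$, with $\|D\varphi^{-1}\|\le A$ and $\varphi(x)=x/A$ on a small ball $B_0$ about $0$. Let $\tilde G$ consist of $j$ rescaled copies of $G$ in disjoint balls inside $B_0$, and define
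\[
f(x)=A\,\varphi(\tilde G^{-1}x).
\]
The half-open cubes of side $1/A$ centred at $A^{-1}\mathbb Z^m$ give (H1) with $\sigma=A$, $p=A^m-1$, $q=1$ and $L=Ck$. Therefore $\sigma^{-r}p+L^rq<A^m=\deg f$.

On the invariant ball $B_0$ we have $f=\tilde G^{-1}$, and off it $\|Df^{-1}\|\le1$. An ergodic measure that is not carried by $B_0$ thus has $\chi\ge0$. By Proposition~\ref{p:ent} below, every ergodic measure with $\chi\ge0$ has entropy at most $\log\deg f<h_{\rm top}(G)$. Hence $h_{\rm top}(f)=h_{\rm top}(G)$, and no measure of maximal entropy is expanding. Each copy of $G$ carries one, because $C^\infty$ diffeomorphisms have measures of maximal entropy \cite{Ne}. \qed

\section{Preliminaries}\label{s:pre}

\subsection{Conventions}
Fix $r_0>0$ such that balls of radius at most $4r_0$ are strongly convex. Each $f^n_\om$ is a covering map. So all its inverse branches are defined on such balls, and paths lift, with length multiplied by at most $\ell^{(n)}_\om$.

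We use the basic properties of fibre entropy from \cite{KL}. The probabilities on $X$ with marginal $\PP$ form a compact space for the narrow topology, which is generated by the integrals of functions in $L^1(\Om,C(M))$ \cite{Cr}. All suprema below are over Borel families in Polish spaces, hence measurable for the complete measure $\PP$.

We use two standard facts. First, for a submultiplicative family $c_n$ with $\log^+c_1\in L^1$, Kingman's theorem shows that both $\frac1n\log c_n(\om)$ and $\frac1n\log c_n(\te^{-n}\om)$ tend almost surely to $\inf_n\frac1n\int\log c_n\,d\PP$. Second:
\begin{itemize}
\item[(T)] If $S$ preserves a probability, $u$ is finite and measurable, and $u\circ S-u$ is bounded on one side by an integrable function, then $u\circ S-u$ is integrable with mean zero. In particular $u\circ S^n/n\to0$ almost surely, and we call $e^u$ \emph{tempered}.
\end{itemize}

For integers $N,N'\ge1$ put $b=\max\{a_N,-N'\}\in L^1(\Om,C(M))$. Cutting an orbit into blocks of length $N$ and averaging over the $N$ offsets gives, for $n\ge2N$,
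\begin{equation}\label{e:chop}
a_n\le\tfrac1NS_nb+e_n,\qquad e_n(\om)=N'+\sum_{0\le j<N\text{ or }n-N\le j<n}\log\ell_{\te^j\om}.
\end{equation}
The integral of $e_n$ does not depend on $n$.

\subsection{Folding entropy}
Let $\cB$ be the $\sigma$-algebra of $X$, and let $\mu$ be a probability with marginal $\PP$, not necessarily invariant. Let $J_\mu(z)$ be the conditional mass of $z$ in the finite set $F^{-1}(Fz)$. Ruelle's folding entropy \cite{Ru} is
\[
\cH(\mu)=H_\mu(\cB\mid F^{-1}\cB)=-\int\log J_\mu\,d\mu\ \le\int\log\deg f_\om\,d\PP .
\]
For $u\ge0$ put $\bar u(z)=\sum_{Fz'=Fz}u(z')$. If $u>0$ $\mu$-almost everywhere, Gibbs' inequality on each set $F^{-1}(Fz)$ gives
\begin{equation}\label{e:gibbs}
\cH(\mu)\le\int\log(\bar u/u)\,d\mu ,
\end{equation}
with equality if and only if $J_\mu=u/\bar u$ on all of $F^{-1}(Fz)$ for almost every $z$.

For $\mu\in\cM$, the folding entropy of $F^n$ is $n\cH(\mu)$ by the chain rule. Invariant sets lie in $F^{-1}\cB$, so the ergodic components of $\mu$ have the same $J$, and $\cH(\mu)$ is the average of their folding entropies. The operators
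\[
P_\om\psi(x)=\sum_{f_\om y=x}J_\mu(\om,y)\psi(y)
\]
are contractions $L^1(\mu_\om)\to L^1(\mu_{\te\om})$ that preserve integrals.

\begin{lemma}\label{l:usc}
The function $\cH$ is concave and upper semicontinuous.
\end{lemma}

\begin{proof}
It suffices to show that $\cH(\mu)$ is the infimum of the right side of \eqref{e:gibbs} over $\log u\in L^1(\Om,C(M))$, since these functionals are affine and continuous. For the measurable function $u=\max\{J_\mu,(j\deg f_\om)^{-1}\}$ the right side is at most $\cH(\mu)+\log(1+1/j)$. Spread $\mu$ uniformly over each set $F^{-1}(Fz)$. Almost everywhere for the resulting measure, $\log u$ is a limit of fibrewise continuous functions bounded by $\log(j\deg f_\om)$. Dominated convergence finishes the proof.
\end{proof}

The next result is a random version of the folding-type Ruelle inequality of \cite{Li,LW}.

\begin{proposition}\label{p:ent}
For ergodic $\mu\in\cM$,
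\[
\cH(\mu)\le h_\mu(f)\le\cH(\mu)+m\max\{0,-\chi(\mu)\}.
\]
If $\log^+\|Df_\om\|_\infty\in L^1(\PP)$, then $m$ can be replaced by $m-1$.
\end{proposition}

\begin{proof}
For a finite partition $\xi$ of $X$,
\[
h_\mu(f,\xi)=H\big(\xi\mid\cF\vee\textstyle\bigvee_{j\ge1}F^{-j}\xi\big)\ge H(\xi\mid F^{-1}\cB).
\]
The supremum of the right side is $\cH(\mu)$, which gives the first inequality.

Fix a finite Borel partition of $M$ into sets $V_a$, each inside a ball of radius $r_0$. Using dyadic cubes in charts, take increasing finite refinements $\xi_i$ of it whose cells have diameter at most $2^{-i}$, and such that each ball of radius $2^{-i}$ meets at most $C$ cells. Fix $N$. Let $\zeta$ be the countable partition of $X$ that cuts each fibre into the images of the $V_a$ under the inverse branches of $f^N_\om$. Then $H(\zeta\mid\cF)<\infty$, $H(\zeta\mid F^{-N}\cB)=N\cH(\mu)$, and
\[
h_\mu(f^N,\xi_i)\le H(\zeta\mid\cF\vee F^{-N}\xi_i)+H(\xi_i\mid\cF\vee\zeta\vee F^{-N}\xi_i).
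\]
As $i\to\infty$, the left side tends to $Nh_\mu(f)$ and the first term on the right tends to $N\cH(\mu)$.

The atom of $\cF\vee\zeta\vee F^{-N}\xi_i$ at $(\om,y)$ is the image of one cell under an inverse branch. It meets at most $C(\ell^{(N)}_\om)^m$ cells. For large $i$ it meets at most $C\prod_l\max\{1,t_l\}$ cells, where $t_1\ge\dots\ge t_m$ are the singular values of $Df^N_\om(y)^{-1}$ and $C$ depends only on $M$. By Fatou's lemma,
\[
Nh_\mu(f)\le N\cH(\mu)+\log C+\int\sum_l\log^+t_l\,d\mu .
\]
Now $\frac1N\log^+t_1\to\max\{0,-\chi(\mu)\}$ almost everywhere. The convergence is also in $L^1$, by domination by $\frac1N\log\ell^{(N)}$. This gives the second inequality.

Suppose the derivative is log-integrable. If no Lyapunov exponent is positive, then $h_\mu(f)=0$, because entropy is at most the sum of the positive exponents \cite{BB}. Otherwise $\frac1N\log^+t_m\to0$, and only $m-1$ terms contribute.
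\end{proof}

\subsection{A variational principle}
For $s\ge0$ define the submultiplicative family
\[
Z^s_n(\om)=\max_x\sum_{f^n_\om y=x}e^{(S_n\phi+sa_n)(\om,y)},\qquad Q_s=Q_s(\phi)=\inf_n\frac1n\int\log Z^s_n\,d\PP .
\]
Thus $Q_0=\La$. The proof below follows Misiurewicz's proof of the classical variational principle. For the link between preimage growth and folding entropy of a single map, see \cite{WZ}.

\begin{proposition}\label{p:vp}
For $\phi\in L^1(\Om,C(M))$ and $s\ge0$, with the last term omitted when $s=0$,
\[
Q_s=\max_{\mu\in\cM}\Big(\cH(\mu)+\int\phi\,d\mu-s\chi(\mu)\Big).
\]
\end{proposition}

\begin{proof}
Applying \eqref{e:gibbs} to $F^n$ and $u=e^{S_n\phi+sa_n}$ shows that $Q_s$ is an upper bound.

For the converse, choose measurably a point $x$ that attains $Z^s_n(\om)$. Let $\eta_{n,\om}$ be the probability on its preimages that is proportional to $u$, and put $\mu_n=\frac1n\sum_{j<n}F^j_*\eta_n$. By the chain rule and concavity,
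\[
\int H(\eta_{n,\om})\,d\PP=\sum_{j<n}\cH(F^j_*\eta_n)\le n\cH(\mu_n).
\]
Since $\log Z^s_n(\om)=H(\eta_{n,\om})+\int\log u\,d\eta_{n,\om}$, \eqref{e:chop} gives
\[
Q_s\le\cH(\mu_n)+\int\Big(\phi+\frac sNb\Big)d\mu_n+O(1/n).
\]
Any limit point $\mu$ of $(\mu_n)$ is invariant. By Lemma~\ref{l:usc} it satisfies this inequality without the error term. Let $N'\to\infty$, and then $N\to\infty$.
\end{proof}

Call $\mu\in\cM$ a \emph{maximizer} if $\cH(\mu)+\int\phi\,d\mu=\La$. Maximizers exist, and their ergodic components are maximizers.

\begin{corollary}\label{c:gap}
If $\phi$ is expanding, then $\pi_\phi=\La$, the equilibrium states are exactly the maximizers, and $Q_s<\La$ for all small $s>0$.
\end{corollary}

\begin{proof}
By Propositions \ref{p:ent} and \ref{p:vp}, $\pi_\phi=\pi^+_\phi\le\La\le\pi_\phi$. So maximizers are equilibrium states. Ergodic equilibrium states are expanding, hence have $h_\mu(f)=\cH(\mu)$ and are maximizers. By ergodic decomposition the two sets coincide.

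Suppose that $Q_{s_i}\ge\La$ with $s_i\downarrow0$, and let $\mu_i$ attain $Q_{s_i}$. Then $\chi(\mu_i)\le0$ and
\[
\cH(\mu_i)+\int\phi\,d\mu_i\ge\La-s_i\int\log\ell\,d\PP .
\]
The function $-\chi=\inf_{N,N'}\frac1N\int b\,d\mu$ is upper semicontinuous. So a limit point of $(\mu_i)$ is a maximizer with $\chi\le0$. One of its ergodic components is then a non-expanding equilibrium state, a contradiction.
\end{proof}

If $Q_s<\La$, monotone convergence provides $N,N'$ with
\[
\int\log\max_x\sum_{f^N_\om y=x}e^{(S_N\phi+sb)(\om,y)}\,d\PP\le N\La-3 .
\]
By \eqref{e:gibbs}, every invariant $\mu$ over any extension then satisfies
\begin{equation}\label{e:b}
\cH(\mu)+\int\phi\,d\mu+\frac sN\int b\,d\mu\le\La-\frac3N .
\end{equation}

\section{Lasota--Yorke inequality and eigenfunctions}\label{s:LY}

In this section and the next, $\phi$ is an expanding H\"older potential and $s\in(0,\beta]$ satisfies $Q_s<\La$. This inequality persists over extensions. If $K$ is backward invariant, then $\cL_\om$ maps functions on $K_\om$ to functions on $K_{\te\om}$, and norms are taken on these sets.

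\begin{lemma}\label{l:LY}
There are $\alpha<\La$ and finite random variables $B,C\ge1$, with $\log B\in L^1$, such that the following holds on every backward invariant $K$. We have $\|\cL_\om g\|_s\le B(\om)\|g\|_s$, and if $g_{-j}=\cL^{n-j}_{\te^{-n}\om}g_{-n}$ for $0\le j\le n$, then
\begin{equation}\label{e:LY}
\|g_0\|_s\le C(\om)\Big(e^{\alpha n}\|g_{-n}\|_s+\sum_{j=0}^ne^{\alpha j}\|g_{-j}\|_\infty\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\le r_0$. If $0<d(x,x')\le\delta$, lifting the geodesic from $x$ to $x'$ pairs each preimage $y$ of $x$ with a preimage $y'$ of $x'$, and $d(y,y')\le\ell_\om d(x,x')$. For a function $G$ of such pairs put
\[
\cT_\om G(x,x')=\sum_{y:\ d(y,y')\le\delta}e^{\phi_\om(y)}G(y,y'),\qquad T_n(\om)=\sup\frac{\cT^n_\om(d^s)}{d^s}.
\]
The family $T_n$ is submultiplicative, and $T_1\le e^{\|\phi_\om\|_\infty}\ell_\om^s\deg f_\om$ for every $\delta$. For fixed $n$ and $\om$, continuity of $Df^n_\om$ gives $\limsup_{\delta\to0}T_n(\om)\le Z^s_n(\om)$. By Fatou's lemma we can fix $n_0$, $\delta$ and $\alpha$ with $\frac1{n_0}\int\log T_{n_0}\,d\PP<\alpha<\La$. Kingman's theorem gives $\limsup\frac1n\log T_n(\te^{-n}\om)<\alpha$.

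Write $\partial g(x,x')=|g(x)-g(x')|$. When $d(y,y')>\delta$ we have $\partial g(y,y')\le2\delta^{-s}\|g\|_\infty d(y,y')^s$. Hence
\[
\partial(\cL_\om g)\le\cT_\om\partial g+B_0(\om)\|g\|_\infty d^s,\qquad B_0(\om)=e^{\|\phi_\om\|_\infty}\ell_\om^s\big([\phi_\om]_s+2\delta^{-s}\big)\deg f_\om ,
\]
and $\log B_0\in L^1$. Iterating, we find that on pairs at distance at most $\delta$,
\[
\frac{\partial g_0}{d^s}\le T_n(\te^{-n}\om)[g_{-n}]_s+\sum_{j=1}^nT_{j-1}(\te^{1-j}\om)B_0(\te^{-j}\om)\|g_{-j}\|_\infty .
\]
On the other pairs $\partial g_0/d^s\le2\delta^{-s}\|g_0\|_\infty$. Both assertions follow, since $B_0(\te^{-j}\om)$ grows subexponentially.
\end{proof}

\begin{lemma}\label{l:eig}
Let $K$ be a totally invariant random compact set that carries a maximizer. Over some extension there are measurable families of functions $h_\om\ge0$ on $K_\om$ and numbers $\la_\om>0$ such that
\[
\cL_\om h_\om=\la_\om h_{\te\om},\qquad\|h_\om\|_\infty=1,\qquad\log\la\in L^1,\qquad\int\log\la\,d\PP=\La ,
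\]
and $\|h_\om\|_s$ is finite and tempered.
\end{lemma}

\begin{proof}
Sup norms are taken on $K$. Applying \eqref{e:gibbs} to the maximizer gives $\int\log\|\cL^n_\om1\|_\infty\,d\PP\ge n\La$. Fix $\alpha'\in(\alpha,\La)$ and put
\[
\la(\om,g)=\max\{e^{\alpha'},\|\cL_\om g\|_\infty\}.
\]
Start with the function $1$ at time $-n$, and iterate $g\mapsto\cL g/\la(\cdot,g)$ up to time $0$. All iterates have sup norm at most $1$. Hence the final one is the last term of an orbit of $\cL$ with $\|g_{-j}\|_\infty\le e^{-\alpha'j}$ and $g_{-n}$ constant. By \eqref{e:LY}, its H\"older norm is bounded by some $R(\om)<\infty$ independent of $n$.

To work in a fixed function space, put
\[
E_\om g(x)=\max\Big\{0,\max_{y\in K_\om}\big(g(y)-R(\om)d(x,y)^s\big)\Big\},\qquad
\Phi_\om g=E_{\te\om}\big(\cL_\om g/\la(\om,g)\big).
\]
Then $\Phi_\om$ is continuous on $C(M,[0,1])$, with values in the compact set $\{[g]_s\le R(\te\om)\}$. Along the orbits of the function $1$, the bound just proved gives
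\begin{equation}\label{e:rel}
\Phi_\om g=\cL_\om g/\la(\om,g)\quad\text{on }K_{\te\om}.
\end{equation}
The Krylov--Bogolyubov averages of $\PP\times\delta_1$ are tight. So they have a narrow limit point $\varrho$, which is invariant and has marginal $\PP$ \cite[Chapters 4 and 6]{Cr}. The closed condition \eqref{e:rel} holds $\varrho$-almost everywhere. The product of the first $n$ normalizers along the orbit of $1$ is at least $\|\cL^n_\om1\|_\infty$, so $\int\log\la\,d\varrho\ge\La$.

Take an ergodic component of $\varrho$ with these properties, and pass to its natural extension. We obtain a stationary family with $\cL_\om g_\om=\la_\om g_{\te\om}$ on $K_{\te\om}$ and $\int\log\la\ge\La>\alpha'$. Hence $g_\om$ is non-zero on $K_\om$ with positive probability, and so almost surely, by invariance. Put $h_\om=g_\om/\|g_\om\|_\infty$. The new multiplier $\|\cL_\om h_\om\|_\infty$ lies between $e^{-\|\phi_\om\|_\infty}$ and $B(\om)$. By (T) its logarithm has the same mean as before. This mean is at most $\La$, because $\|\cL^n_\om h_\om\|_\infty\le\|\cL^n_\om1\|_\infty$. Finally $\la_\om\|h_{\te\om}\|_s\le B(\om)\|h_\om\|_s$, so (T) gives temperedness.
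\end{proof}

From now on $\tL_\om=\cL_\om/\la_\om$. The set $\{h>0\}\subset K$ is forward invariant, so it has measure $0$ or $1$ for every ergodic measure.

\begin{lemma}\label{l:ker}
Let $\eta$ be a maximizer carried by $\{h>0\}$. Then its operators $P$ satisfy
\begin{equation}\label{e:ker}
P^n_\om\psi=\tL^n_\om(\psi h_\om)/h_{\te^n\om}\qquad\eta_{\te^n\om}\text{-almost everywhere}.
\end{equation}
If $h_\om(y)>0$ and $f^n_\om y\in\supp\eta_{\te^n\om}$, then $y\in\supp\eta_\om$.
\end{lemma}

\begin{proof}
For $u=e^\phi h$ we have
\[
0\le\log(\bar u/u)=\log\la-\phi+\log h\circ F-\log h .
\]
By (T), the integral of this function is $\La-\int\phi\,d\eta=\cH(\eta)$. Thus equality holds in \eqref{e:gibbs}, which gives \eqref{e:ker}.

For the last claim, let $\psi\ge0$ be continuous with $\psi(y)>0$. Then $\tL^n_\om(\psi h_\om)$ is continuous and positive at $f^n_\om y$. Hence $\eta_\om(\psi)=\eta_{\te^n\om}(P^n_\om\psi)>0$.
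\end{proof}

\section{Finiteness and decay of correlations}\label{s:fin}

\subsection{Pure states}
A maximizer $\mu$ over some extension is a \emph{pure state} if, almost surely,
\[
\|P^n_\om\psi-\mu_\om(\psi)\|_{L^1(\mu_{\te^n\om})}\to0\qquad\text{for all }\psi\in L^1(\mu_\om).
\]
Pure states are ergodic, and they remain pure over further extensions.

Every ergodic maximizer $\mu$ over $\Om$ is the projection of a pure state. Indeed, the tail $\sigma$-algebra $\bigcap_nF^{-n}\cB$ contains $\cF$ and defines an invertible ergodic factor $\Om'$ of $(X,F,\mu)$. Disintegrating $\mu$ over $\Om'$ gives a measure on $\Om'\times M$ that is isomorphic to $\mu$, and hence a maximizer. It is pure by the reverse martingale theorem, because $(P^n\psi)\circ F^n=\mathbb E(\psi\mid F^{-n}\cB)$.

The smallest totally invariant random compact set that carries $\mu$ is
\[
K(\mu)_\om=\overline{\textstyle\bigcup_n(f^n_\om)^{-1}\supp\mu_{\te^n\om}} .
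\]
Its invariance holds because the union is increasing and $f_\om$ is continuous and open.

\begin{proposition}\label{p:main}
Let $\mu$ be a pure state. Assume either that \textup{(a)} $K=K(\mu)$, or that \textup{(b)} $K_\om=M$ and \textup{(U)} holds. Pass to the extension given by Lemma~\ref{l:eig}. Let $Y_\om=\{x\in K_\om:h_\om(x)=0\}$, and let $W_\om$ be the space of $s$-H\"older functions on $K_\om$ that vanish on $Y_\om$.

Then $\mu(Y)=0$, and $Y$ is empty in case \textup{(b)}. The measures $\nu_\om=\mu_\om/h_\om$ satisfy $\nu_\om(|g|)\le I(\om)\|g\|_s$ on $W_\om$ for a tempered $I$. There are $\tau<1$ and $C(\om)<\infty$ with
\begin{equation}\label{e:conv}
\|\tL^n_\om g-\nu_\om(g)h_{\te^n\om}\|_s\le C(\om)\tau^n\|g\|_s\qquad(g\in W_\om).
\end{equation}
\end{proposition}

\begin{proof}
The set $Y$ is backward invariant. So $\tL_\om W_\om\subset W_{\te\om}$, and $Y_\om$ is either almost surely empty or almost surely non-empty. Since $\int\log\la=\La>\alpha$, \eqref{e:LY} gives, for some $\kappa>0$ and all orbits $(g_{-j})$ of $\tL$,
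\begin{equation}\label{e:LYn}
\|g_0\|_s\le C(\om)\Big(e^{-\kappa n}\|g_{-n}\|_s+\sum_{j=0}^ne^{-\kappa j}\|g_{-j}\|_\infty\Big).
\end{equation}

\smallskip\emph{Step 1: positivity.}
In case (a), $h_\om$ is positive at some point of the dense union that defines $K(\mu)_\om$. So some $h_{\te^n\om}$ is positive at a point of $\supp\mu_{\te^n\om}$, and $\mu(Y)=0$ by ergodicity. Lemma~\ref{l:ker} and density show that $h_\om$ vanishes off $\supp\mu_\om$.

In case (b), a non-empty $Y$ would give
\[
\la^{(n)}_\om\le\|h_\om\|_s\,\|\cL^n_\om\dist(\cdot,Y_\om)^s\|_\infty ,
\]
contradicting (U). So $h>0$, and Lemma~\ref{l:ker} shows that $(\supp\mu_\om)_\om$ is backward invariant.

\smallskip\emph{Step 2: an estimate near the zeros of $h$.}
Put $w_\om=\min\{1,\dist(\cdot,Y_\om)\}^s$, with $w_\om=1$ if $Y_\om$ is empty. Then $\|w\|_s\le2$, and $|g|\le\|g\|_sw$ for $g\in W$. In particular $\tL_\om w_\om\le B_1(\om)w_{\te\om}$, where $B_1=2B/\la$. We claim that, after decreasing $\kappa$, there is $D(\om)<\infty$ with
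\begin{equation}\label{e:dom}
\tL^n_\om w_\om\le D(\om)\big(h_{\te^n\om}+e^{-\kappa n}\big)\qquad(n\ge0).
\end{equation}

Choose $N$ such that $A=2Z^s_N/\la^{(N)}$ satisfies $\int\log A\,d\PP<0$. For $x$ close to $Y_{\te^N\om}$, the lifts of the geodesic from $x$ to a nearest point of $Y_{\te^N\om}$ end in $Y_\om$. This gives $\tL^N_\om w(x)\le A(\om)w(x)$. Away from $Y_{\te^N\om}$, the function $h$ is bounded below. So for almost every $\om$ and all large $T$,
\begin{equation}\label{e:drift}
\tL^N_\om w_\om\le A(\om)w_{\te^N\om}+Th_{\te^N\om}.
\end{equation}
Fix a constant $T$, and replace $A$ by $B_1^{(N)}$ on the set where \eqref{e:drift} fails. Then \eqref{e:drift} holds almost surely, and for large $T$ we still have $\int\log A\,d\PP<0$.

With $A_j=\prod_{i<j}A(\te^{iN}\om)$, iteration gives
\[
\tL^{jN}_\om w\le A_jw+T\sum_{i<j}A_i\,h .
\]
On a set of positive measure, $A_j$ decays at a fixed exponential rate. As $B_1(\te^n\om)$ is subexponential, \eqref{e:dom} follows on that set. Almost every orbit enters the set, and the bound $\tL w\le B_1w$ extends \eqref{e:dom} to almost every $\om$.

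Now put $I(\om)=\nu_\om(w_\om)$. By \eqref{e:ker} and \eqref{e:dom}, for every $T>0$,
\[
\int\min\{T,w/h\}\,d\mu_\om\le D(\om)+\int\min\{T,D(\om)e^{-\kappa n}/h\}\,d\mu_{\te^n\om}.
\]
By stationarity and Fatou's lemma, the last term almost surely has lower limit $0$. Hence $I\le D<\infty$. By \eqref{e:ker}, $\nu_{\te\om}(\tL_\om g)=\nu_\om(g)$ on $W_\om$. Therefore $I\le B_1\cdot I\circ\te$, and $I$ is tempered by (T).

\smallskip\emph{Step 3: dominated backward orbits are multiples of $h$.}
Fix a finite random variable $C'$. We claim that, almost surely, every sequence with
\[
\tL v_{-j-1}=v_{-j},\qquad|v_{-j}|\le h_{\te^{-j}\om},\qquad\|v_{-j}\|_s\le C'(\te^{-j}\om)\qquad(j\ge0)
\]
has the form $v_{-j}=c\,h_{\te^{-j}\om}$.

The number $c=\nu(v_{-j})$ does not depend on $j$, and $|c|\le1$. The set $\{v/h_\om:|v|\le h_\om,\ \|v\|_s\le C'(\om)\}$ is compact in $L^1(\mu_\om)$, by the Arzel\`a--Ascoli theorem and dominated convergence. The convergence in the definition of a pure state is therefore uniform on this set. Call the maximal error $\ep_n(\om)$. Then
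\[
\int|v_0/h-c|\,d\mu_\om\le\ep_j(\te^{-j}\om).
\]
The right side tends to $0$ in probability, hence almost surely along a subsequence. So $v_0=ch$ on $\supp\mu_\om$, and likewise for each $v_{-j}$.

In case (a) this proves the claim, by Step 1. In case (b), $v_{-j}-ch$ is H\"older and vanishes on the support. So $\|v_0-ch\|_\infty$ is at most the value at $\te^{-j}\om$ of
\[
(C'+\|h\|_s)\,\|\tL^j\dist(\cdot,\supp\mu)^s\|_\infty .
\]
By (U) this tends to $0$ in probability. Thus $v_0=ch$ on $M$, and likewise for each $v_{-j}$.

\smallskip\emph{Step 4: contraction.}
Let $\Delta_n(\om)$ be the norm of the map $W_\om/\mathbb Rh_\om\to W_{\te^n\om}/\mathbb Rh_{\te^n\om}$ induced by $\tL^n_\om$. Choose $D_0\ge1$ such that $G_0=\{D\le D_0,\ \|h\|_s\le D_0\}$ has positive measure. We show that almost surely
\begin{equation}\label{e:pull}
\Delta_n(\te^{-n}\om)\,1_{G_0}(\te^{-n}\om)\to0 .
\end{equation}
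Take $n_i\to\infty$ with $\te^{-n_i}\om\in G_0$, and $g^i\in W_{\te^{-n_i}\om}$ of norm at most $1$. Let $g^i_{-j}$ be the image of $g^i$ at time $-j$. By \eqref{e:dom},
\[
|g^i_{-j}|\le D_0\big(h+e^{-\kappa(n_i-j)}\big)\le2D_0 .
\]
By \eqref{e:LYn}, $\|g^i_{-j}\|_s\le D_0C'(\te^{-j}\om)$, where $C'=3C/(1-e^{-\kappa})$. Along a subsequence, $g^i_{-j}$ converges uniformly for each $j$. By Step 3 the limits are $ch_{\te^{-j}\om}$, for a single constant $c$. Apply \eqref{e:LYn} to $g^i-ch$ and use dominated convergence in the sum over $j$. This gives $\|g^i_0-ch_\om\|_s\to0$, and proves \eqref{e:pull}.

By \eqref{e:pull} there are $N$ and a set $G\subset G_0$ of positive measure such that $\Delta_n(\om)\le\frac12$ whenever $n\ge N$ and $\om,\te^n\om\in G$. Use submultiplicativity along every $N$th return to $G$. Kingman's theorem then gives
\[
\lim_n\tfrac1n\log\Delta_n\le-\PP(G)(\log2)/N<0 .
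\]
Write $\tL^n_\om g=c_nh+g_n$ with $\|g_n\|_s\le\Delta_n(\om)\|g\|_s$. Then $\nu_\om(g)-c_n=\nu_{\te^n\om}(g_n)$. Since $I$ and $\|h\|_s$ are tempered, \eqref{e:conv} follows.
\end{proof}

\begin{corollary}\label{c:pure}
Every pure state satisfies \eqref{e:decay}. In Proposition~\ref{p:main}, $\mu$ is the only maximizer carried by $\{h>0\}$. Two pure states over the same base with $K(\mu)=K(\eta)$ coincide.
\end{corollary}

\begin{proof}
For $\psi\in C^s(M)$ put $g_n=\tL^n_\om(\psi h_\om)-\mu_\om(\psi)h_{\te^n\om}$. By \eqref{e:ker}, the correlation in \eqref{e:decay} equals $\nu_{\te^n\om}(\varphi g_n)$. It is bounded by $\|\varphi\|_\infty I(\te^n\om)\|g_n\|_s$, so \eqref{e:conv} gives the first claim.

If $\eta$ is a maximizer carried by $\{h>0\}$, then \eqref{e:ker} gives
\[
|\eta_\om(\psi)-\mu_\om(\psi)|\le\int\min\{2\|\psi\|_\infty,\|g_n\|_\infty/h\}\,d\eta_{\te^n\om}.
\]
The right side has lower limit $0$, as in Step 2. Hence $\eta=\mu$. Finally, if $\eta$ is pure and $K(\eta)=K(\mu)$, the argument of Step 1 shows that $\eta$ is carried by $\{h>0\}$.
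\end{proof}

\subsection{Counting pure states}

\begin{lemma}\label{l:sep}
There are $\ep,c>0$ with the following property over every extension. If $K$ is backward invariant with non-empty fibres, and $\mu$ is a maximizer with $\mu(K)=0$, then $\mu\{\dist(x,K_\om)>\ep\}\ge c$.
\end{lemma}

\begin{proof}
Take $N,N',b$ as in \eqref{e:b}. Since $s\le1$, every maximizer satisfies $\int b\,d\mu\le-3$. Put $u(\om,x)=\log\dist(x,K_\om)$. Lifting geodesics to $K$ gives $u-u\circ F^N\le\log\ell^{(N)}$. By (T), the left side has mean zero.

By continuity of $Df^N_\om$ there is $\ep(\om)>0$, independent of $K$, such that $u-u\circ F^N\le b+1$ wherever $u\circ F^N\le\log\ep(\om)$. For a constant $\ep$ let
\[
E=\{u\circ F^N>\log\ep\}\cup\{\ep(\om)<\ep\}.
\]
Then
\[
0\le\int(b+1)\,d\mu+\int_E\big(N'+\log\ell^{(N)}\big)\,d\mu .
\]
So the last integral is at least $2$. By absolute continuity, $\mu(E)\ge2c$, where $c>0$ depends only on the law of $N'+\log\ell^{(N)}$. Choose $\ep$ with $\PP(\ep(\om)<\ep)\le c$, and use the invariance of $\mu$.
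\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Corollary~\ref{c:gap} gives the formula for the pressure and the existence of equilibrium states.

Let $\mu^1,\dots,\mu^r$ be distinct pure states over a common extension. By Corollary~\ref{c:pure} the sets $K^i=K(\mu^i)$ are distinct. Number them so that $K^i\not\subset K^j$ for $j<i$. If $\mu^i(K^j)>0$, then $K^j$ carries $\mu^i$ by ergodicity, and so $K^i\subset K^j$. Hence $\mu^i(\bigcup_{j<i}K^j)=0$.

By Lemma~\ref{l:sep}, for each $i\ge2$, with probability at least $c$ the set $K^i_\om$ contains a point at distance more than $\ep$ from $\bigcup_{j<i}K^j_\om$. For fixed $\om$, these points form an $\ep$-separated set. If $N_\ep$ is the maximal size of such a set in $M$, we get
\[
r\le r_*:=1+N_\ep/c .
\]

Distinct ergodic equilibrium states are projections of pure states. These can be placed over a common extension, namely an ergodic component of the fibre product over $\Om$ of their bases, and there they are distinct. So there are at most $r_*$ ergodic equilibrium states.

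Let $\mu$ be one of them, and let $(\mu_{\om'})$ be its pure state over the tail factor $\Om'$. Consider the $r$-fold relatively independent product of $\Om'$ over $\Om$, for an integer $r>r_*$. If the $r$ resulting measures were pairwise distinct with positive probability, some ergodic component would carry $r$ distinct pure states. Hence the conditional law of $\mu_{\om'}$ given $\om$ is supported on at most $r_*$ measures.

Since $(f_\om)_*\mu_{\om'}=\mu_{\te\om'}$, the conditional mass of the atom $\mu_{\om'}$ does not decrease along orbits. By ergodicity it is a constant, necessarily of the form $1/k$. The $k$ atoms are the measures $\mu_{\om,i}$, and $f_\om$ permutes them as claimed. Each of them satisfies \eqref{e:decay} by Corollary~\ref{c:pure}, and we take the largest of the $k$ constants.
\end{proof}

\section{Uniqueness and spectral gap}\label{s:uni}

This section proves Theorem~\ref{t:B}.

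\subsection{Sufficiency}
Let $\phi$ be expanding and satisfy (U). Apply Proposition~\ref{p:main}(b) to a pure state $\mu$. As $h>0$, Corollary~\ref{c:pure} shows that $\mu$ is the only maximizer over the extension. In particular it is the lift of every maximizer over $\Om$. So the equilibrium state is unique, and $\mu$ depends only on $\om\in\Om$.

Here $I(\om)=\nu_\om(M)\ge1$. By \eqref{e:conv}, $h$ is the limit in probability of $\cL^n_{\te^{-n}\om}1/\|\cL^n_{\te^{-n}\om}1\|_\infty$. So $h$ depends only on $\om\in\Om$, and the same follows for $\la=\|\cL h\|_\infty$ and $\nu=\mu/h$. Since $I$ is tempered, the triple $(\la I/(I\circ\te),\,Ih,\,\nu/I)$ satisfies \eqref{e:rpf}. Thus $\phi$ is regular.

\subsection{Necessity}
Let $\phi$ be regular. Then $\la_\om=\nu_{\te\om}(\cL_\om1)$ is log-integrable. The measure $\mu=h\nu$ has $J_\mu=e^\phi h/(\la\,h\circ F)$, so (T) gives
\begin{equation}\label{e:la}
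\cH(\mu)+\int\phi\,d\mu=\int\log\la\,d\PP\le\La .
\end{equation}

Fix $\om$, $n$, $x$ and a unit vector $v\in T_xM$. For small $t>0$, pair the $f^n_\om$-preimages $y$ of $x$ with the nearby preimages $y'$ of $x'=\exp_x(tv)$. Put
\[
g=\max_y\big(d(y,y')^s-d(\cdot,y)^s\big)^+ .
\]
Then $[g]_s\le1$, $g(y)=d(y,y')^s$, $g(y')=0$, and $\|g\|_\infty\to0$ as $t\to0$. Use \eqref{e:rpf} at the pair $(x,x')$ and let $t\to0$. This gives
\[
\sum_ye^{S_n\phi(\om,y)}\,|Df^n_\om(y)^{-1}v|^s\le C(\om)\tau^n\la^{(n)}_\om .
\]
Summing over an orthonormal basis, we get $Z^s_n\le mC\tau^n\la^{(n)}$. Hence $Q_s<\int\log\la\,d\PP$. By Proposition~\ref{p:vp} and \eqref{e:la}, $\chi(\mu)>0$. As $\mu$ is the only equilibrium state, it is ergodic and $\phi$ is expanding.

Now let $Y$ be as in (U), and put $g=\dist(\cdot,Y_\om)$. The function $\cL^n_\om g$ vanishes on $Y_{\te^n\om}$. So \eqref{e:rpf} gives $\nu_\om(g)\min h_{\te^n\om}\le C(\om)\tau^n\|g\|_s$, and $\nu_\om(g)=0$ by recurrence. Then \eqref{e:rpf} and \eqref{e:la} give (U).

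\subsection{Criteria for (U)}
If $f$ is exact, every $Y$ as in (U) meets every open set. So $Y_\om=M$, and (U) is trivial.

Assume (P$_r$). Since $\La(\phi)\ge\int(\log\deg f_\om+\inf\phi_\om)\,d\PP$, we have
\begin{equation}\label{e:Pr}
Q_r(0)+\int\sup\phi_\om\,d\PP<\La(\phi).
\end{equation}
Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to $Y_{\te^n\om}$. Its lift $\gamma_y$ from a preimage $y$ ends in $Y_\om$. For $r\ge1$, Jensen's inequality gives
\[
\dist(y,Y_\om)^r\le(\diam M)^r\int_0^1e^{ra_n(\om,\gamma_y(t))}\,dt .
\]
Summing over $y$, we see that $\|\cL^n_\om\dist(\cdot,Y_\om)^r\|_\infty$ has growth rate at most the left side of \eqref{e:Pr}. So (U) holds.

\subsection{Decay of correlations and the weak Gibbs property}
Let $\phi$ be regular. Decay of correlations follows from \eqref{e:rpf} applied to $g=\psi h_\om$.

For $\delta\le r_0$, let $c_\delta(\om,y)$ be the logarithm of the supremum of the norm of the derivative of the inverse branch of $f^N_\om$ through $y$, taken over $B(f^N_\om y,\delta)$. It decreases to $a_N$ as $\delta\to0$. Since $\chi(\mu)>0$, we can fix $N$ and $\delta$ with $\int c_\delta\,d\mu<0$.

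Consider backward orbits $(z_{-j})$ in the natural extension of $\mu$, with $z_0=(\om,x_0)$. For some constant $C$, a set of positive measure of them satisfies
\[
\sum_{i=1}^jc_\delta(z_{-iN})\le C-j/C\qquad\text{for all }j .
\]
Let $\ep<\delta e^{-C}$. By induction, the pull-backs of $B(x_0,\ep)$ along such an orbit have exponentially small diameters. Since $\log^+[\phi_\om]_\beta\in L^1$, the oscillations of $\phi$ on these pull-backs are summable. Moreover $\nu_\om(B(x_0,\ep))>0$ almost everywhere. So on a smaller set of positive measure, the sum of these oscillations and $1/\nu_\om(B(x_0,\ep))$ are bounded by a constant.

Almost every orbit visits this set with positive frequency. If $n$ is such a time and $g$ is the inverse branch onto $V_n$, then
\[
\la^{(n)}_\om\nu_\om(V_n)=\int_{B(f^n_\om x,\ep)}e^{S_n\phi(\om,g(\cdot))}\,d\nu_{\te^n\om}.
\]
The Gibbs bounds follow. \qed

\section{High temperature}\label{s:temp}

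We first bound sums over the lifts of a path by the pressure. Let $\pi_\psi(\om,n,\ep)$ be the supremum of $\sum e^{S_n\psi}$ over the $(\om,n,\ep)$-separated subsets of $M$. The random variational principle \cite{KL} states that, for $\psi\in L^1(\Om,C(M))$,
\[
\pi_\psi=\sup_{\ep>0}\limsup_n\frac1n\int\log\pi_\psi(\om,n,\ep)\,d\PP .
\]

\begin{lemma}\label{l:lifts}
For $\psi\in L^1(\Om,C(M))$ put
\[
G_n(\om)=\sup_\gamma\sum_{\gamma'}\max_{z\in\gamma'}e^{S_n\psi(\om,z)},
\]
where $\gamma$ runs over the minimizing geodesics and $\gamma'$ over their lifts by $f^n_\om$. Then $\limsup_n\frac1n\int\log G_n\,d\PP\le\pi_\psi$.
\end{lemma}

\begin{proof}
Fix $\ep<r_0$, and let $\Om_\ep=\{\om:\ep\|Df_\om\|_\infty>r_0\}$. We colour the points of each fibre. If $\om\notin\Om_\ep$, all points get the same colour. If $\om\in\Om_\ep$, cover $M$ by at most $C\ell_\om^m$ balls of radius $r_0/\ell_\om$. Colour $x$ by a ball that contains $f_\om x$, together with the inverse branch on that ball which sends $f_\om x$ to $x$.

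Write $[x,x']$ for the short geodesic. Suppose that $x,x'$ have the same colour, and that $d(x,x')$ and $d(f_\om x,f_\om x')$ are at most $\ep$. Then $f_\om[x,x']$ is homotopic to $[f_\om x,f_\om x']$ with fixed ends. Indeed, for $\om\notin\Om_\ep$ both paths have length at most $r_0$. For $\om\in\Om_\ep$, the second path lifts to a path from $x$ to $x'$ of length at most $2r_0$, which is homotopic to $[x,x']$.

Let $z,z'$ lie on lifts of $\gamma$. Suppose that their orbits have the same colours at times $0,\dots,n-1$ and stay $\ep$-close at times $0,\dots,n$. By induction, $f^n_\om[z,z']$ is homotopic to $[f^n_\om z,f^n_\om z']$, which is a subarc of $\gamma$. So $z$ and $z'$ lie on the same lift.

Choose a maximizing point on each lift. Those with a given sequence of colours are therefore $(\om,n+1,\ep)$-separated. Hence
\[
\limsup_n\frac1n\int\log G_n\,d\PP\le\pi_\psi+\int_{\Om_\ep}\log(C\ell_\om^m\deg f_\om)\,d\PP ,
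\]
and the last term tends to $0$ with $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Clearly (2) implies (3). Under either (1) or (3), the zero potential is expanding; for (3) this follows from Theorem~\ref{t:B}. By Corollary~\ref{c:gap}, $\pi_0=\La(0)=\int\log\deg f_\om\,d\PP$, and $Q_s(0)<\pi_0$ for small $s$. For such an $s$, take $N$ and $b$ as in \eqref{e:b} for the zero potential, and put $\psi=sb/N$. Then
\begin{equation}\label{e:psi}
\La(\psi)\le\pi_0-3/N .
\end{equation}

\emph{(1) implies (2).} Choose $s$ so small that $\pi_0^-+s\int\log\ell\,d\PP<\pi_0$. Then $\pi^-_\psi<\pi_0$. By Propositions~\ref{p:ent} and \ref{p:vp}, also $\pi_\psi^+\le\La(\psi)<\pi_0$. Put
\[
c=\pi_0-\max\{\pi_\psi,\pi^-_0\}>0 ,
\]
and let $\int\osc\phi_\om\,d\PP<c$. Then
\[
\max\{\pi_\psi,\pi_0^-\}+\int\sup\phi_\om\,d\PP<\pi_0+\int\inf\phi_\om\,d\PP\le\La(\phi)\le\pi_\phi .
\]
In particular $\pi_\phi^-<\pi_\phi$, so $\phi$ is expanding.

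To check (U), let $Y$ be as in that condition. Let $R_n(\om)$ be the least constant with
\[
\cL^n_\om\dist(\cdot,Y_\om)^s\le R_n(\om)\dist(\cdot,Y_{\te^n\om})^s .
\]
This family is submultiplicative. Lifting a minimizing geodesic to $Y_{\te^n\om}$ and using \eqref{e:chop}, we obtain
\[
R_n(\om)\le G_n(\om)\exp\Big(se_n(\om)+\sum_{j<n}\sup\phi_{\te^j\om}\Big).
\]
By Lemma~\ref{l:lifts} and Kingman's theorem, $R_n$ almost surely has growth rate at most $\pi_\psi+\int\sup\phi_\om\,d\PP<\La(\phi)$. So (U) holds, and $\phi$ is regular by Theorem~\ref{t:B}.

\emph{(3) implies (1).} H\"older potentials are dense in $L^1(\Om,C(M))$, and they remain H\"older when an integrable function of $\om$ is added. By \eqref{e:psi}, there is therefore a H\"older potential $\psi'\ge\psi$ with $\La(\psi')<\pi_0$. The function $\La$ is convex by Proposition~\ref{p:vp}, so $\La(\psi'/T)<\pi_0$ for all $T\ge1$. Fix $T$ so large that $\psi'/T$ is regular, and hence expanding.

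If $\eta$ is ergodic and not expanding, then $\int\psi'\,d\eta\ge\frac sN\int a_N\,d\eta\ge0$. Thus
\[
h_\eta(f)\le\pi_{\psi'/T}=\La(\psi'/T)<\pi_0 ,
\]
and this bound does not depend on $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:D}(1)]
Let $r=m$, or $r=\max\{1,m-1\}$ if the derivative is log-integrable. For a non-expanding ergodic $\mu$, Propositions~\ref{p:ent} and \ref{p:vp} give
\[
h_\mu(f)\le\cH(\mu)-r\chi(\mu)\le Q_r(0).
\]
By \eqref{e:Pr}, $\pi^-_\phi<\La(\phi)\le\pi_\phi$, so $\phi$ is expanding. Since $r\ge1$, Theorem~\ref{t:B} shows that $\phi$ is regular.
\end{proof}

\end{document}
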